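\documentclass[conference]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{fact}{Fact}
\newtheorem{remark}{Remark}

\newcommand{\bs}{\mathbf{s}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Streaming Codes for Markov Sources:\\ The Exact Exponent of Recovery\\ from Burst Erasures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A sequence of Markov frames is compressed causally and sent over a channel that erases a burst of packets. Every frame must be reproduced losslessly and without delay, except during the burst and for $W$ frames after it. How the required rate approaches the entropy rate as $W$ grows has been open. The known upper bound on the excess rate decays as $1/W$, while the known lower bound decays exponentially or is zero.

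We determine the decay exponent for every finite ergodic source and every burst length. The $W$-th root of the excess rate converges to $\theta$, the best Kantorovich contraction coefficient of the transition matrix over all metrics. The codes embed a coupling of the chain in the predictive layer at no cost in rate, and protect only the symbols that this layer leaves unresolved. The converse extracts an approximate coupling from an arbitrary code.

Unless $\theta=0$, neither earlier bound is tight for large $W$. For binary symmetric sources and long bursts we find the excess rate within absolute constant factors for every $W$.
\end{abstract}

\section{Introduction}
Live video, remote sensing and state replication all transmit frames that resemble their predecessors. Predictive coding exploits this fully, but a receiver that misses a packet can no longer interpret the later ones. The usual remedy is to refresh the whole state once every $W$ frames, at an extra rate of order $1/W$. We ask how much of this cost is necessary.

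A toy example suggests that most of it is not. Suppose that each bit of a frame flips with probability $p<1/2$ at each step. A predictive encoder issues the instructions ``keep'' and ``flip'', and an error at the receiver then lasts forever. The same process is generated by ``keep'', ``set to $0$'' and ``set to $1$'', with probabilities $1-2p$, $p$ and $p$. A receiver that reads $W+1$ rounds of these instructions learns all but a fraction $(1-2p)^{W+1}$ of the bits, whatever it missed before. The second description has the larger entropy. However, many instruction words explain the same pair of frames, and the encoder may send any of them. This brings the rate back down to the entropy rate.

The problem was formalized by Etezadi, Khisti and Trott~\cite{ekt}. Their \emph{lossless rate-recovery function} $R(B,W)$ is the least rate at which the receiver resumes decoding $W$ frames after a burst of length $B$. For a chain $(s_t)$ with entropy rate $H$, they proved that the excess $r(B,W)=R(B,W)-H$ satisfies
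\begin{equation}
\frac{I(s_B;s_{B+W+1}|s_0)}{W+1}\le r(B,W)\le\frac{I(s_B;s_{B+1}|s_0)}{W+1}.
\label{eq:old}
\end{equation}
The bounds agree at $W=0$. They also showed that the lower bound is tight for certain linear semi-deterministic sources, and that the upper bound is tight for symmetric sources if the encoder has no memory. To our knowledge, \eqref{eq:old} remains the best general result. It does not decide, even for the toy example, whether the excess is polynomially or exponentially small.

We settle the order of decay. For every finite ergodic chain and every $B\ge1$,
\begin{equation}
\lim_{W\to\infty} r(B,W)^{1/W}=\theta,
\label{eq:main}
\end{equation}
where $\theta<1$ is defined in Section~\ref{sec:metrics}. In the toy example $\theta=1-2p$, whereas the lower bound in~\eqref{eq:old} decays with base $(1-2p)^2$. We do not obtain an exact formula for $R(B,W)$ at each finite $W$.

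Our construction resembles the embedded codes of Badr, Khisti, Tan and Apostolopoulos~\cite{bkta}, which were designed for independent source packets. Those codes split a packet into groups $u$ and $v$ and add the parity checks of the two groups together. The decoder resolves $v$ first, cancels it from the checks, and solves for $u$ after a shift $\Delta$. Our decoder also cancels one group and solves for the other, with a split that is generated by the base layer. Group $v$ consists of the symbols that $\Delta$ rounds of instructions have determined, and group $u$ is the remainder. The split depends on where the burst occurred, and one set of parity checks serves all locations at once.

Several tools are borrowed. Coalescing random maps come from Propp and Wilson~\cite{pw}. Sending an index into a random codebook in place of a sample is standard in channel simulation~\cite{hjmr,leg}. The converse uses a conditionally independent copy, as in~\cite{zy}, and converts divergence into transport cost, as in~\cite{marton}. For related work on streaming over erasure channels, see~\cite{ms,layered,fong,ekc}.

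\section{System Model}
Let $P$ be an irreducible aperiodic transition matrix on a finite set $\cS$ of size $q\ge2$. Let $\pi$ be its stationary law and $H$ its entropy rate. Information is measured in bits. The frame at time $t\ge-1$ is $\bs[t]=(s_1[t],\ldots,s_n[t])$. Its $n$ coordinates evolve as independent stationary chains with matrix $P$. Both terminals know $\bs[-1]$.

At time $t\ge0$ the encoder sends
\begin{equation}
\bx[t]=f_t(\bs[-1],\ldots,\bs[t])\in\{1,\ldots,\lceil2^{nR}\rceil\}.
\end{equation}
The channel either erases nothing, or erases the packets in one interval $[j,j+B'-1]$ with $1\le B'\le B$. The encoder does not know the interval. At each time $t$ outside $[j,j+B'+W-1]$, the decoder must estimate $\bs[t]$ from $\bs[-1]$ and the packets received so far.

The rate $R$ is achievable if, for every finite horizon, there are codes for which the error probability of every required estimate tends to zero as $n\to\infty$, under every permitted erasure pattern. The infimum of achievable rates is $R(B,W)$.

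\begin{remark}
Our codes do more than the model asks. They recover $\bs[t]$ whenever $\bx[t-W],\ldots,\bx[t]$ arrive, regardless of earlier losses. They therefore also handle repeated bursts and receivers that join late.
\end{remark}

\section{Coupling and Contraction Metrics}
\label{sec:metrics}
A pseudometric may assign distance zero to distinct states. We write $\TV$ for total variation distance.

\begin{defn}[Transport Operator]
For a pseudometric $d$ on $\cS$, let $K_d(Q,Q')$ be the minimum of $\Ex\, d(Y,Y')$ over all couplings of $Y\sim Q$ and $Y'\sim Q'$. Put
$$(Td)(y,y')=K_d\big(P(y,\cdot),P(y',\cdot)\big).$$
\end{defn}

The following properties are standard.
\begin{fact}
$K_d$ is a pseudometric on distributions, and $K_d\le(\max d)\,\TV$. The operator $T$ maps pseudometrics to pseudometrics. It is continuous and monotone, and $T(cd)=c\,Td$ for $c\ge0$.
\label{fact:K}
\end{fact}

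\begin{defn}[Contraction Rate]
For a metric $d$, let $\kappa(d)$ be the least $\kappa$ with $Td\le\kappa d$. The contraction rate of $P$ is $\theta=\inf_d\kappa(d)$, the infimum being over all metrics on $\cS$.
\end{defn}

The coefficient $\kappa(d)$ goes back to Dobrushin~\cite{dob}, and $1-\kappa(d)$ is Ollivier's curvature~\cite{oll}. The first lemma is a nonlinear Perron--Frobenius statement (cf.~\cite{ln}), which we prove directly.

\begin{lem}
\label{lem:pf}
\begin{enumerate}
\item If $d\ne0$ is a pseudometric and $Td\ge\rho d$ with $\rho\ge0$, then $\theta\ge\rho$.
\item There is a pseudometric $d$ with $\max d=1$ and $Td=\theta d$.
\item $\theta<1$.
\item Let $d$ be as in part 2. Let $Z\sim\pi$, and given $Z$ let $Y,\tilde Y$ be independent with law $P^B(Z,\cdot)$. Then $\nu_B:=\Ex\, d(Y,\tilde Y)>0$.
\end{enumerate}
\end{lem}
\begin{IEEEproof}
1) For any metric $e$ there is a constant $C$ with $d\le Ce$. Hence $\rho^td\le T^td\le C\kappa(e)^te$ for all $t$, so $\rho\le\kappa(e)$.

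2) Let $e$ be the discrete metric and let $\eta>0$. The pseudometrics whose entries sum to one form a compact convex set. Apply Brouwer's theorem to the map that sends $d$ to the normalization of $Td+\eta e$. It gives $d_\eta$ and $\theta_\eta>0$ with
$$Td_\eta+\eta e=\theta_\eta d_\eta .$$
Thus $d_\eta$ is a metric and $\theta\le\kappa(d_\eta)\le\theta_\eta$. The numbers $\theta_\eta$ stay bounded as $\eta\to0$. Along a subsequence we obtain $d\neq0$ with $Td=\theta'd$ and $\theta'\ge\theta$. Part 1 gives $\theta'=\theta$. Finally rescale $d$.

3) Run two copies of the chain from $y$ and $y'$, independently until they meet and together afterwards. By induction, $\theta^td(y,y')=T^td(y,y')$ is at most their expected distance at time $t$. This tends to zero by ergodicity.

4) Suppose that $\nu_B=0$. Then the support of each $P^B(z,\cdot)$ has $d$-diameter zero. By the triangle inequality, $d(y,y')$ takes a single value as $y$ and $y'$ range over the supports of $P^B(z,\cdot)$ and $P^B(z',\cdot)$. Using an optimal coupling at each of $B$ steps shows that this value is $\theta^Bd(z,z')$. Two independent stationary chains then give $\Ex_{\pi\times\pi}d=\theta^B\,\Ex_{\pi\times\pi}d$. This is impossible, since $d\ne0$ and $\theta<1$.
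\end{IEEEproof}

We next show that any code of small excess rate contains a coupling. Its two components start almost independently, move almost as the chain prescribes, and meet by the end of the window.

\begin{lem}
\label{lem:twin}
Let $R=H+r$ be achievable and put $m=W+1$. Then $r\ge0$, and there are $\cS$-valued random variables $Z$, $(Y_j)_{j=0}^m$ and $(Y'_j)_{j=0}^m$ with the following properties.
\begin{enumerate}
\item[(a)] The joint law is invariant under swapping $Y$ and $Y'$. We have $Z\sim\pi$. Given $Z$, the law of $Y_0$ is $P^B(Z,\cdot)$. Given $Y_{j-1}$, the law of $Y_j$ is $P(Y_{j-1},\cdot)$.
\item[(b)] $I(Y_0;Y_0'|Z)\le mr$.
\item[(c)] The numbers $\eps_j=I(Y_j;Y'_{j-1}|Y_{j-1})$ satisfy $\sum_{j=k}^m\eps_j\le(m-k+1)r$ for $1\le k\le m$.
\item[(d)] $Y_m=Y'_m$ almost surely.
\end{enumerate}
\end{lem}
\begin{IEEEproof}
Consider the burst $[0,B-1]$. For $0\le j\le m$ put $t_j=B-1+j$ and
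\begin{align*}
S_j&=(\bs[-1],\ldots,\bs[t_j]),\\
F_j&=(\bs[-1],\bx[t_1],\ldots,\bx[t_j]).
\end{align*}
Note that $F_j$ is a function of $S_j$. The code must also work when nothing is erased, and the packets $\bx[0],\ldots,\bx[t_0]$ are functions of $S_0$. Fano's inequality therefore gives
\begin{equation}
H(S_j|S_0,F_j)=o(n),\quad H(\bs[t_j]\,|\,S_{j-1},\bx[t_j])=o(n).
\label{eq:fano}
\end{equation}
The second relation implies $H(\bx[t_j]\,|\,S_{j-1})\ge nH-o(n)$. Since $(S_0,F_{j-1})$ is a function of $S_{j-1}$,
\begin{align}
I(S_0;\bx[t_j]\,|\,F_{j-1})&\le nR-H(\bx[t_j]\,|\,S_{j-1})+o(n)\notag\\
&\le nr+o(n).
\label{eq:leak}
\end{align}
In particular $r\ge0$.

Given $F_m$, draw a second trajectory $\bs'[\cdot]$ from the conditional law of $S_m$, independently of $S_m$. Denote its prefixes by $S'_j$. The two trajectories are exchangeable, and they produce the same $F_m$. By~\eqref{eq:fano},
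$$H(S'_{j-1}|S'_0,S_{j-1})\le H(S'_{j-1}|S'_0,F_{j-1})=o(n).$$
Consequently
\begin{align}
&\sum_{j=k}^m I(\bs[t_j];S'_{j-1}|S_{j-1})\notag\\
&\quad\le\sum_{j=k}^m I(\bs[t_j];S'_0|S_{j-1})+o(n)\notag\\
&\quad=H(S'_0|S_{k-1})-H(S'_0|S_m)+o(n)\notag\\
&\quad\le H(S_0|F_{k-1})-H(S_0|F_m)+o(n)\notag\\
&\quad\le(m-k+1)nr+o(n).
\label{eq:tail}
\end{align}
The third step uses $H(S_0'|S_{k-1})\le H(S_0'|F_{k-1})$ and $H(S'_0|S_m)=H(S'_0|F_m)$, and the last uses~\eqref{eq:leak}. Data processing and~\eqref{eq:leak} also give
\begin{equation}
I(\bs[t_0];\bs'[t_0]\,|\,\bs[-1])\le I(S_0;F_m|F_0)\le mnr+o(n).
\label{eq:start}
\end{equation}

Let $J$ be uniform on $\{1,\ldots,n\}$ and independent of everything else. Put $Z=s_J[-1]$, $Y_j=s_J[t_j]$ and $Y'_j=s'_J[t_j]$. Then (a) holds.

To pass to single letters, suppose that given $A$ the coordinates of a vector $V$ are independent, and that $V_i$ is drawn from a fixed kernel applied to a function $A_i$ of $A$. If $A'_i$ is a function of $A'$, then
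\begin{align*}
I(V;A'|A)&\ge\sum_i\big[H(V_i|A_i)-H(V_i|A_i,A_i')\big]\\
&\ge nI(V_J;A'_J|A_J).
\end{align*}
Applied to~\eqref{eq:start} and~\eqref{eq:tail}, this yields (b) and (c) up to $o(1)$.

The decoder recovers $\bs[t_m]$ from $F_m$. Both $\bs[t_m]$ and $\bs'[t_m]$ thus equal its estimate with probability $1-o(1)$. The joint laws lie in a fixed finite-dimensional simplex, and any limit point as $n\to\infty$ satisfies (a)--(d).
\end{IEEEproof}

The distance between $Y_j$ and $Y_j'$ will obey a recursion of the following form.

\begin{lem}
\label{lem:rec}
Let $0<\theta<1$, $a\ge(1-\sqrt\theta)/2$ and $b>0$. Let $\eps_j\ge0$ satisfy the bounds in (c). Suppose that $D_0,\ldots,D_m\ge0$, that $D_m=0$, and that for $1\le j\le m$ and all $\xi\in(0,1]$,
\begin{equation}
D_j\ge\theta(1-a\xi)D_{j-1}-b\eps_j/\xi .
\label{eq:rec}
\end{equation}
Then, with $\Gamma=\sum_{i=0}^{m-1}\theta^{i/2}$,
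$$r\ge\frac{(1-\sqrt\theta)\,\theta^mD_0}{4ab\,\Gamma}.$$
\end{lem}
\begin{IEEEproof}
Put $w_j=\theta^{(m-j)/2}$ and $\sigma=(1-\sqrt\theta)/(2a)$. Use $\xi_j=\sigma w_j\le1$ at step $j$. Since $\sum_ja\xi_j\le1/2$, each factor $1-a\xi_j$ lies in $[1/2,1]$, and so does their product. Unrolling~\eqref{eq:rec} gives
$$0=D_m\ge\frac{\theta^mD_0}{2}-\frac b\sigma\sum_{j=1}^mw_j\eps_j .$$
The weights increase with $j$. Setting $w_0=0$ and using (c),
$$\sum_{j=1}^mw_j\eps_j=\sum_{k=1}^m(w_k-w_{k-1})\sum_{j=k}^m\eps_j\le r\,\Gamma .$$
The claim follows by rearranging.
\end{IEEEproof}

\begin{thm}[Rate and Recovery-Window Tradeoff]
\label{thm:conv}
Suppose that $\theta>0$. Let $d$ and $\nu_B$ be as in Lemma~\ref{lem:pf}, and let $\mu$ be the least positive value of $d$. For all $B\ge1$ and $W\ge0$,
$$r(B,W)\ge c_B\,\theta^{W+1},$$
where
$$c_B=\min\Big\{\frac{\nu_B^2(1-\theta)}2,\ \frac{\nu_B\,\mu\,\theta(1-\sqrt\theta)^2}4\Big\}>0 .$$
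\end{thm}
\begin{IEEEproof}
Let $H+r$ be achievable. Take the variables of Lemma~\ref{lem:twin} and put $D_j=\Ex\, d(Y_j,Y'_j)$, so that $D_m=0$. By (a), (b) and Pinsker's inequality, $D_0\ge\nu_B-\sqrt{mr/2}$. Hence
\begin{equation}
r\ge\nu_B^2/(2m)\quad\text{or}\quad D_0\ge\nu_B/2 .
\label{eq:cases}
\end{equation}
In the first case we are done, because $m\theta^m\le1/(1-\theta)$.

For the second case, condition on $(Y_{j-1},Y'_{j-1})=(y,y')$. Let $Q$ and $Q'$ be the conditional laws of $Y_j$ and $Y_j'$. Let $\delta$ and $\delta'$ be their divergences from $P(y,\cdot)$ and $P(y',\cdot)$. By (a), both $\delta$ and $\delta'$ average to $\eps_j$ over $(y,y')$.

Pinsker's inequality gives
$$\TV(Q,P(y,\cdot))\le\sqrt{\delta/2}\le\frac\xi2+\frac\delta{4\xi},$$
and likewise for $Q'$. By Fact~\ref{fact:K}, the conditional mean of $d(Y_j,Y_j')$ is at least
$$K_d(Q,Q')\ge\theta d(y,y')-\xi-\frac{\delta+\delta'}{4\xi}.$$
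If $d(y,y')>0$, then $\xi\le\xi d(y,y')/\mu$. If $d(y,y')=0$, we use only that the conditional mean is nonnegative. In both cases it is at least
$$\Big(\theta-\frac\xi\mu\Big)d(y,y')-\frac{\delta+\delta'}{4\xi}.$$
Averaging gives~\eqref{eq:rec} with $a=1/(\mu\theta)$ and $b=1/2$. Now apply Lemma~\ref{lem:rec} with $\Gamma\le1/(1-\sqrt\theta)$ and $D_0\ge\nu_B/2$.
\end{IEEEproof}

\begin{remark}
The proof charges a deviation from $P$ only where the two trajectories are still apart. This is why the bound has order $\theta^W$ and not $\theta^{2W}$.
\end{remark}

\section{Embedded Coupling Codes}
Our codes have a base layer of rate $H$ and a thin parity layer. We first describe what each layer does alone.

\subsection{Binning Codes}
The upper bound in~\eqref{eq:old} is obtained in~\cite{ekt} by hashing each frame. After a burst the decoder pools $W+1$ hashes and decodes $W+1$ frames together. It must resolve all the uncertainty that the burst left in the first of these frames. A longer window only spreads this fixed cost over more packets.

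\subsection{Coupling Codes}
\label{sec:base}
The instructions of the toy example generalize as follows.

\begin{defn}[Driver]
A driver of length $L$ consists of a finite random variable $\Omega$ and maps $G_k(\omega_1,\ldots,\omega_k;\cdot):\cS\to\cS$ for $1\le k\le L$. For all $\omega_1,\ldots,\omega_{k-1}$ and $y$, the state $G_k(\omega_1,\ldots,\omega_{k-1},\Omega;y)$ must have law $P(y,\cdot)$. The failure probability $\beta$ is the probability that $G_L\circ\cdots\circ G_1$ is not constant when the instructions are independent copies of $\Omega$.
\end{defn}

A driver of length one is simply a random map. Divide time into blocks of length $L$, starting at the multiples of $L$. At time $t$ the encoder chooses an instruction word $\Omega[t]=(\Omega_1[t],\ldots,\Omega_n[t])$. If $t$ is the $k$-th slot of its block, coordinate $i$ is assigned the map
$$g_{t,i}=G_k(\Omega_i[t-k+1],\ldots,\Omega_i[t];\cdot).$$

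For each $t$, generate an independent codebook. It is an infinite list of words whose entries are independent copies of $\Omega$. The encoder takes for $\Omega[t]$ the first word in the list for which
\begin{equation}
g_{t,i}(s_i[t-1])=s_i[t]\quad\text{for all }i.
\label{eq:fit}
\end{equation}
Let $M_t$ be the index of this word.

\begin{lem}
\label{lem:sim}
Under the randomness of the source and the codebooks, the $\Omega_i[t]$ are independent copies of $\Omega$. For each $t$ and $\eta>0$, $\Pr(M_t>2^{n(H+\eta)})\to0$ as $n\to\infty$.
\end{lem}
\begin{IEEEproof}
Condition on all frames and instruction words before time $t$. The frame $\bs[t]$ equals $\mathbf y$ with probability $\lambda(\mathbf y)=\prod_iP(s_i[t-1],y_i)$. The words that satisfy~\eqref{eq:fit} for the different values of $\mathbf y$ form a partition of all words. By the definition of a driver, a random word lies in the part of $\mathbf y$ with the same probability $\lambda(\mathbf y)$.

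Given $\bs[t]=\mathbf y$, the selected word is distributed as a random word conditioned to lie in that part. Averaging over $\mathbf y$ removes the conditioning, which proves the first claim.

The index $M_t$ is conditionally geometric with parameter $\lambda(\bs[t])$. By the law of large numbers, this parameter exceeds $2^{-n(H+\eta/2)}$ with probability tending to one. On that event, $M_t>2^{n(H+\eta)}$ has probability at most $\exp(-\lfloor2^{n(H+\eta)}\rfloor2^{-n(H+\eta/2)})\to0$.
\end{IEEEproof}

Every driver thus costs the same rate $H$. Moreover, $\Omega[t]$ can be read from $M_t$ without any earlier packet.

\subsection{Proposed Construction}
Fix a shift $\Delta$ with $L\le\Delta\le W+1$. For a start time $t_0\ge0$, let $\tau$ be the first multiple of $L$ with $\tau\ge t_0$, and put
$$\Phi_i=g_{t_0+\Delta-1,i}\circ\cdots\circ g_{\tau,i}.$$
Let $\beta_\Delta$ be the maximum over $t_0$ of the probability that $\Phi_i$ is not constant. This composition includes at least $\lfloor(\Delta+1)/L\rfloor-1$ complete blocks, which are independent. It is constant as soon as one of them is. Therefore
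\begin{equation}
\beta_\Delta\le\beta^{\lfloor(\Delta+1)/L\rfloor-1}.
\label{eq:blocks}
\end{equation}

\subsubsection*{Encoding}
\begin{enumerate}
\item Compute $M_t$ as in Section~\ref{sec:base}.
\item Identify $\cS$ with a subset of a finite field $\mathbb F$. Compute $\bp[t]=\bs[t]\mathbf A_t$, where the $\mathbf A_t$ are independent uniform $n\times\ell$ matrices over $\mathbb F$.
\item Send $\bx[t]=(M_t,\bp[t])$. If some index so far has exceeded $2^{n(H+\eta)}$, send a default packet instead.
\end{enumerate}

\subsubsection*{Decoding}
A decoder that has every packet applies the maps to $\bs[-1]$. Otherwise, whenever $\bs[t]$ is required, it has the packets from $t_0=t-W$ to $t$. It then proceeds as follows.
\begin{itemize}
\item Read the instruction words and compute all maps from time $\tau$ onwards.
\item Put coordinate $i$ in group $v$ if $\Phi_i$ is constant, and in group $u$ otherwise. Group $v$ is known at all times from $t_0+\Delta-1$ to $t$.
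\item Cancel group $v$ from the $W+2-\Delta$ parity vectors sent at these times.
\item For each possible value of group $u$ at time $t_0+\Delta-1$, run the maps forward and test these parity vectors. Output the final frame of any candidate that passes.
\end{itemize}

\begin{prop}
\label{prop:rate}
For every driver, every $B\ge1$ and every shift $L\le\Delta\le W+1$,
\begin{equation}
r(B,W)\le\frac{\beta_\Delta\log_2q}{W+2-\Delta}.
\label{eq:ach}
\end{equation}
\end{prop}
\begin{IEEEproof}
Fix a horizon. By Lemma~\ref{lem:sim}, with probability tending to one, no index overflows and group $u$ has at most $n(\beta_\Delta+\eta)$ members for every $t_0$ within the horizon. There are then at most $q^{n(\beta_\Delta+\eta)}$ candidates. The true one is among them and passes the test.

A candidate that agrees with the true frame at some time agrees with it ever after. A candidate with a wrong final frame therefore differs from the truth at all $W+2-\Delta$ tested times. The matrices $\mathbf A_t$ are independent of the frames and the instructions. Such a candidate thus passes with probability $|\mathbb F|^{-\ell(W+2-\Delta)}$.

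Choose the least $\ell$ with
$$\ell(W+2-\Delta)\log_2|\mathbb F|\ge n(\beta_\Delta+2\eta)\log_2q .$$
By the union bound, the probability of any error within the horizon tends to zero. Hence some fixed choice of codebooks and matrices has vanishing error. Finally let $\eta\to0$.
\end{IEEEproof}

The rate $\theta$ concerns pairs of states, whereas a driver must merge all states. Merging one pair at a time loses nothing in the exponent.

\begin{prop}
\label{prop:driver}
For every $\rho\in(\theta,1)$ there is a driver with $\beta\le\rho^L$. If $\theta=0$, there is a driver with $L=(q-1)^2$ and $\beta=0$.
\end{prop}
\begin{IEEEproof}
Choose a metric $d$ and a number $\kappa'$ with $\kappa:=\kappa(d)<\kappa'<\rho$. For each ordered pair $y\ne y'$, define a random map $h_{y,y'}$ as follows. The images of $y$ and $y'$ follow an optimal coupling for $Td(y,y')$. Each other state $z$ moves independently according to $P(z,\cdot)$. The instruction $\Omega$ is a family of independent maps, one for each pair.

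The driver tracks the image of $\cS$ under the maps applied so far in the block, together with a marked pair of distinct states in this image. It applies the map that $\Omega$ assigns to the marked pair. If the two states stay distinct, their images become the marked pair. If they merge, a new pair is marked by a fixed rule. Once the image is a single state, the driver uses the map of any fixed pair. The marked pair depends only on earlier instructions, so this is a valid driver.

Call the lifetime of a marked pair a phase. Each phase shrinks the image, so there are at most $q-1$ phases. Within a phase, the expected distance of the pair contracts by the factor $\kappa$ at each step. Let $C_0$ be the ratio of the largest to the smallest positive value of $d$. Conditionally on the past, the length $N$ of a phase satisfies $\Pr(N>t)\le C_0\kappa^t$, and therefore
$$\Ex\,(\kappa')^{-N}\le C_1:=C_0/(\kappa'-\kappa).$$
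Note that $C_1\ge1$. Markov's inequality, applied to the total length of the phases, gives $\beta\le C_1^{q-1}(\kappa')^L$. This is at most $\rho^L$ for large $L$.

Now let $\theta=0$. Let $e$ be the discrete metric, and let $E_t$ be the equivalence relation on which $T^te$ vanishes. Since $Te\le e$, these relations increase with $t$. A pair lies in $E_{t+1}$ exactly when its two rows of $P$ have a coupling supported on $E_t$. The sequence is therefore constant once two consecutive terms agree, and so $E_q=E_{q-1}$.

If $d=T^{q-1}e$ were nonzero, then $d$ and $Td$ would have the same zero set. This would give $Td\ge cd$ for some $c>0$, contrary to Lemma~\ref{lem:pf}. Thus $E_{q-1}$ contains every pair. In the construction above, give each pair in $E_{t+1}\setminus E_t$ a coupling supported on $E_t$. Every phase then lasts at most $q-1$ steps.
\end{IEEEproof}

\begin{thm}[Recovery Exponent]
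\label{thm:main}
For every $\rho\in(\theta,1)$ there are constants $c,C>0$, independent of $B$ and $W$, such that
$$c\,\theta^{W+1}\le r(B,W)\le C\rho^W$$
for all $B\ge1$ and $W\ge0$. In particular~\eqref{eq:main} holds. Moreover, $R(B,W)=H$ for some finite $W$ if and only if $\theta=0$. In that case equality holds for all $W\ge2(q-1)^2-2$.
\end{thm}
\begin{IEEEproof}
We have $r(B,W)\ge r(1,W)\ge0$. If $\theta>0$, Theorem~\ref{thm:conv} gives the lower bound with $c=c_1$.

Take the driver of Proposition~\ref{prop:driver}. If $W+1\ge L$, then~\eqref{eq:blocks} and~\eqref{eq:ach} with $\Delta=W+1$ give $r(B,W)\le\rho^{W-2L}\log_2q$. For smaller $W$ the same bound follows by sending the frames uncoded.

If $\theta=0$, use the driver with $\beta=0$. The exponent in~\eqref{eq:blocks} is positive for $\Delta=W+1\ge2L-1$, so $r(B,W)=0$.
\end{IEEEproof}

\begin{remark}
If $\theta>0$, both inequalities in~\eqref{eq:old} are strict for large $W$. The numerator on the right is a positive constant, since $r(B,W)>0$. For the left side, fix $\kappa$ with $\theta<\kappa<\sqrt\theta$. Contraction gives $\TV(P^t(y,\cdot),\pi)=O(\kappa^t)$. Bounding mutual information by $\chi^2$-divergence, the numerator on the left is $O(\kappa^{2W})=o(\theta^W)$.
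\end{remark}

\section{Results - Binary Symmetric Source}
We return to the toy example. On two states all metrics are proportional, and $\theta=1-2p$. The three instructions of the introduction form a driver with $L=1$ and $\beta_\Delta=\theta^\Delta$. Theorem~\ref{thm:conv} and Proposition~\ref{prop:rate} give $r(B,W)=\Theta(\theta^W)$ for each fixed $p\in(0,1/2)$.

The shift trades two effects. A larger $\Delta$ shrinks group $u$, but leaves fewer parity vectors with which to solve for it. When bursts last at least the correlation time $1/p$, tuning $\Delta$ is optimal up to absolute constants.

\begin{thm}
\label{thm:bsc}
Let $0<p\le1/4$, $B\ge1/p$ and $W\ge0$. Put
$$\Lambda=(1-2p)^{W+1}\max\Big\{p,\frac1{W+1}\Big\}.$$
Then $\Lambda/140\le r(B,W)\le16\Lambda$.
\end{thm}
\begin{IEEEproof}
Let $m=W+1$, and note that $\theta^{1/p}\ge1/16$. If $m\le1/p$, take $\Delta=1$ in~\eqref{eq:ach}. The bound is $\theta/m\le16\theta^m/m$. If $m>1/p$, take $\Delta=m+1-\lceil1/p\rceil$. The bound is then at most $p\,\theta^{m-1/p}\le16p\,\theta^m$.

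For the converse, use the notation in the proof of Theorem~\ref{thm:conv}, with $d$ the discrete metric. Here $\nu_B=(1-\theta^{2B})/2\ge0.49$. Also $\Lambda\le1/m$, because $mp\,\theta^m\le mp\,e^{-2mp}<1$. The first case of~\eqref{eq:cases} therefore gives $r\ge0.12\Lambda$.

In the second case $D_0\ge0.245$. Given $(y,y')$, let $f$ be the conditional probability that $Y_j\ne y$. For $\xi\in(0,1]$, the variational formula for divergence gives
$$\xi f\le\delta+\ln\big(1+p(e^\xi-1)\big)\le\delta+p\,\xi(1+\xi).$$
The same bound holds for $Y'$ with $\delta'$. Two distinct states remain distinct if neither flips. Hence
$$D_j\ge\big(1-2p(1+\xi)\big)D_{j-1}-2\eps_j/\xi .$$
Since $\theta\ge1/2$, this implies~\eqref{eq:rec} with $a=4p$ and $b=2$. We have $p\le1-\sqrt\theta\le2p$, and so $\Gamma\le\min\{m,1/p\}$. Lemma~\ref{lem:rec} yields $r\ge D_0\Lambda/32\ge\Lambda/140$.
\end{IEEEproof}

Table~\ref{tab:bsc} evaluates the bounds for a single erased packet. The earlier bounds are better for short windows. At $W=79$ each new bound improves on the corresponding old one by more than five orders of magnitude.

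\begin{table}[!htb]
\centering
\setlength{\tabcolsep}{4pt}
\begin{tabular}{c|c|c|c|c}\hline
$W$ & Lower, \eqref{eq:old} & Lower, Thm.~\ref{thm:conv} & Upper, \eqref{eq:ach} & Upper, \eqref{eq:old}\\\hline
9  & $3.0\cdot10^{-4}$  & $4.3\cdot10^{-5}$  & $5.2\cdot10^{-2}$ & $2.1\cdot10^{-2}$\\
19 & $1.7\cdot10^{-6}$  & $4.6\cdot10^{-6}$  & $5.6\cdot10^{-3}$ & $1.1\cdot10^{-2}$\\
39 & $1.1\cdot10^{-10}$ & $5.3\cdot10^{-8}$  & $6.5\cdot10^{-5}$ & $5.3\cdot10^{-3}$\\
79 & $1.0\cdot10^{-18}$ & $7.1\cdot10^{-12}$ & $8.6\cdot10^{-9}$ & $2.6\cdot10^{-3}$\\\hline
\end{tabular}
\caption{Bounds on the excess rate for $p=0.1$ and $B=1$, with shift $\Delta=W-2$.}
\label{tab:bsc}
\end{table}

\section{Results - Other Markov Sources}
Let $\lambda$ be the largest modulus of an eigenvalue of $P$ other than $1$, and let $\phi$ be a corresponding right eigenvector. The pseudometric $d(y,y')=|\phi(y)-\phi(y')|$ satisfies $Td\ge\lambda d$. Lemma~\ref{lem:pf} thus recovers the familiar bound $\theta\ge\lambda$. Markovian couplings need not attain the spectral rate~\cite{bk}. The following cases show that both behaviours matter for coding.

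\begin{itemize}
\item \textbf{Monotone Reversible Sources}: Let $\cS=\{1,\ldots,q\}$. Suppose that $P$ is reversible, that $\lambda>0$, and that $P(y,\cdot)$ increases stochastically with $y$. The quantile coupling is a monotone random map. A composition $\Phi$ of $\Delta$ such maps is nonconstant only if $\Phi(q)-\Phi(1)\ge1$. Since $P$ is diagonalizable,
$$\beta_\Delta\le\Ex[\Phi(q)-\Phi(1)]=O(\lambda^\Delta).$$
Together with Theorem~\ref{thm:conv}, this gives $\theta=\lambda$ and $r(B,W)=\Theta(\lambda^W)$.

\item \textbf{A Finitely Dependent Source}: Let
$$P=\frac16\begin{bmatrix}3&0&3\\2&2&2\\1&4&1\end{bmatrix}.$$
All entries of $P^2$ equal $1/3$. Frames two or more steps apart are independent, so $\lambda=0$ and the lower bound in~\eqref{eq:old} vanishes for $W\ge1$. However, the metric $d(y,y')=|y-y'|$ satisfies $Td=d/3$, and hence $\theta=1/3$.

For a driver, choose the images of $(1,2,3)$ uniformly from
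$$111,\quad 333,\quad 112,\quad 332,\quad 122,\quad 322.$$
The first map is nonconstant with probability $2/3$, and its image is then $\{1,2\}$ or $\{2,3\}$. Each later map keeps such a pair distinct with probability $1/3$, again as one of these two pairs. Thus $\beta_\Delta=2\cdot3^{-\Delta}$ and $r(B,W)=\Theta(3^{-W})$. The source forgets its past in two steps, yet no finite window allows recovery at the entropy rate.
\end{itemize}

\section{Conclusion}
We have determined how fast the lossless rate-recovery function approaches the entropy rate, for every finite ergodic Markov source. The excess rate decays exponentially in the recovery window, and the base is the best contraction coefficient of the chain. A layered code attains this exponent. Its base layer carries a coupling at no extra cost, and its parity layer resolves the symbols that remain after a suitable shift. The converse shows that every code contains an approximate coupling of the same kind.

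The exact value of $R(B,W)$ at a fixed positive $W$ remains open in general, including for the binary symmetric source. For general chains our bounds also leave a subexponential factor undetermined. It would be of interest to allow a positive decoding delay, which lets the coupling look ahead, and to find base layers that can be encoded efficiently.

\end{document}
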